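# Accessible lax orthogonal factorisation systems and their generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article has three purposes. The first is to strengthen López Franco's theorem that cofibrantly KZ-generated algebraic weak factorisation systems are lax orthogonal. We show that comma objects suffice, whatever the size of the generators, and we construct such systems on 2-categories that are neither locally presentable nor order-enriched. The second is to prove a converse: on a locally presentable order-enriched category, the systems KZ-generated by a set of morphisms are exactly the accessible lax orthogonal ones. This remains true on **Cat** up to isomorphism of fillers, and fails for general 2-categories. The third is to characterise the right classes of these systems by closure properties, settling on the way a problem of Adámek, Sousa and Velebil.

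## 1. Introduction

In a lax orthogonal factorisation system (LOFS), the diagonal filler of a square is singled out by a universal property like that of a left Kan extension. These systems were defined by Clementino and López Franco [CL], as a class of the algebraic weak factorisation systems (AWFSs) of Grandis and Tholen [GT] and Garner [G]. López Franco [LF] showed how to produce them from generators, by *cofibrant KZ-generation*, and found a LOFS on $T_0$ spaces that cannot be so produced. Here we determine, over a locally presentable base, which LOFSs have generators and what kind of generators they need.

The article has two parts. One passes from generators to LOFSs, and the other, which contains the main results, goes back.

In [LF, §7], an AWFS on a complete and cocomplete 2-category is shown to be lax orthogonal if it is KZ-generated by a small 2-category. Small double categories are covered provided that every small 2-category generates a LOFS. We prove the same conclusion for generators of any size, on any 2-category with comma objects (Theorem 3.1). Existence is proved in [LF] when the base is locally presentable, or locally ranked and order-enriched. Theorem 4.2 does without the order-enrichment, and applies for instance to topological categories.

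Our main theorem, Theorem 6.3, concerns the converse. *An AWFS on a locally presentable 2-category is KZ-generated by a small double category if and only if it is lax orthogonal and accessible. If the base is order-enriched, this happens if and only if it is KZ-generated by a set of morphisms.*

The first equivalence follows quickly from the work of Bourke and Garner [BG], who showed that accessible AWFSs are generated by small double categories. The second is the new point, and it has no analogue for weak factorisation systems. An accessible one is generated by a small category [R], but in general not by a set. The difference comes from a finite colimit construction that turns compatibility with a square into KZ-orthogonality to one more morphism.

The fibrant objects of these systems are the Kan-injective objects of Escardó [E] and of Carvalho and Sousa [CS]. Adámek, Sousa and Velebil [ASV] proved that a set of morphisms gives rise to a lax idempotent monad, and Di Liberti, Lobbia and Sousa [DLS] extended this to 2-categories and pseudomonads. In the opposite direction, [ASV, §9] asks whether every inserter-ideal, accessibly embedded subcategory closed under weighted limits is the Kan-injectivity class of a set. To our knowledge the question has remained open. We show that the answer is negative (Example 8.2), and that it becomes positive on adding closure under coprojections, a condition known to be necessary (Theorem 7.2).

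The contents are as follows. Section 2 fixes notation and lists the results we quote. Sections 3 and 4 treat lax orthogonality and existence. Section 5 replaces squares by morphisms, and Section 6 proves the main theorem. Section 7 deals with closure properties, and Section 8 gives two counterexamples. An appendix contains a lemma on lax idempotent 2-monads.

## 2. Background on lax orthogonal factorisation systems

Throughout, $\mathcal V$ is either $\mathbf{Cat}$ or the category $\mathbf{Ord}$ of posets, and $\mathcal V$-categories are regarded as 2-categories. We write $\mathcal C_0$ for the underlying category of $\mathcal C$, and $\mathcal C^{\mathbf 2}$ for its $\mathcal V$-category of arrows. We call $\mathcal C$ *locally presentable* if it is complete and cocomplete and $\mathcal C_0$ is locally presentable [AR1]. Juxtaposition denotes composition or whiskering, and $\circ$ denotes vertical composition of 2-cells.

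### 2.1. Universal fillers

For $f\colon A\to B$ and $g\colon C\to D$ in $\mathcal C$, consider the functor

$$W(f,g)\colon \mathcal C(B,C)\longrightarrow\mathcal C^{\mathbf 2}(f,g),\qquad d\mapsto(df,gd).$$

The *fillers* of a square $u\colon f\to g$ are the objects of the fibre over $u$. Isomorphisms of fillers are always taken in this fibre.

A filler $d$ is *universal* if, for every $e\colon B\to C$, the functor $W(f,g)$ induces a bijection between 2-cells $d\Rightarrow e$ and 2-cells $u\Rightarrow(ef,ge)$. If $u$ has a universal filler, then its universal fillers are exactly the initial objects of the fibre.

We say that $f$ and $g$ are *KZ-orthogonal* if every square $f\to g$ has a universal filler. A choice of universal fillers is the same as a structure of right adjoint left inverse (RALI) on $W(f,g)$.

For a class $S$ of morphisms, let $\mathrm{KZ}(S)\subseteq\mathcal C^{\mathbf 2}$ be the following locally full sub-$\mathcal V$-category. Its objects are the morphisms KZ-orthogonal to all members of $S$. Its morphisms are the squares $(x,y)\colon g\to g'$ that preserve universal fillers against members of $S$, in the sense that $xd$ is universal whenever $d$ is. If $\mathcal V=\mathbf{Ord}$ and $\mathcal C$ has a terminal object, the fibre of $\mathrm{KZ}(S)$ over it is the *Kan-injectivity class* $\mathrm{LInj}(S)$ of [ASV].

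We say that $g$ *respects* a square $(a,b)\colon f\to f'$ if it is KZ-orthogonal to $f$ and $f'$, and $db$ is universal whenever $d$ is a universal filler of a square $f'\to g$.

### 2.2. Algebraic weak factorisation systems

A $\mathcal V$-enriched AWFS $(\mathsf L,\mathsf R)$ consists of a comonad and a monad on $\mathcal C^{\mathbf 2}$, related by a distributive law, which factor each $f$ as $Rf\,Lf$ through an object $Kf$; see [LF, §2]. The counit and unit are $\Phi_f=(1,Rf)\colon Lf\to f$ and $\Lambda_f=(Lf,1)\colon f\to Rf$. The comultiplication and multiplication are $(1,\sigma_f)$ and $(\pi_f,1)$. The AWFS is *accessible* if $K$ preserves $\kappa$-filtered colimits for some regular $\kappa$.

A square $u$ from a coalgebra $(f,s)$ to an algebra $(g,p)$ has the *canonical filler* $pK(u)s$. A LOFS is an AWFS whose comonad and monad are lax idempotent. We use the following results.

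**(F1)** An AWFS is a LOFS as soon as $\mathsf R$ is lax idempotent. In a LOFS the canonical fillers are universal [CL, §4 and Thm. 6.6].

### 2.3. Cofibrant generation

Fix a LOFS $(\mathsf E,\mathsf M)$ on $\mathcal V$. A *double $\mathcal V$-category over $\mathcal C$* is an internal category $\mathbb J$ in $\mathcal V$-categories, with an internal functor $U$ to the double $\mathcal V$-category $\mathbb S\mathrm q(\mathcal C)$ of squares. Let $\mathcal J$ be its $\mathcal V$-category of vertical arrows. For $j\in\mathcal J$ put

$$W_j=W(Uj,-)\colon\mathcal C^{\mathbf 2}\to\mathcal V^{\mathbf 2}.$$

This functor preserves limits. If $\mathcal C$ is cocomplete, it has a left adjoint, the pushout product $t\mapsto t\,\square\,Uj$.

We recall the definitions of [LF, §§3, 5]. An object of $\mathcal J^{\pitchfork_{\mathsf M}}$ is a morphism $g$ with an $\mathsf M$-algebra structure on each $W_jg$, such that each $j\to j'$ in $\mathcal J$ induces a strict morphism $W_{j'}g\to W_jg$. A morphism is a square $x$ such that all the $W_jx$ are strict. The 2-cells are those of $\mathcal C^{\mathbf 2}$.

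For composable vertical arrows $i,j$, the functor $W_{j\bullet i}g$ is the composite of $W_jg$ with a pullback of $W_ig$. It therefore carries a second $\mathsf M$-algebra structure, which is functorial in $g\in\mathcal J^{\pitchfork_{\mathsf M}}$. Those $g$ for which the two structures always agree form a full sub-$\mathcal V$-category $\mathbb J^{\pitchfork\pitchfork_{\mathsf M}}$, which is the arrow part of a double $\mathcal V$-category.

An AWFS is *$(\mathsf E,\mathsf M)$-generated* by $\mathbb J$ if $\mathsf R\text{-Alg}\cong\mathbb J^{\pitchfork\pitchfork_{\mathsf M}}$ over $\mathbb S\mathrm q(\mathcal C)$. Generation by a $\mathcal V$-category or a set over $\mathcal C^{\mathbf 2}$ is the special case with no non-trivial vertical composites.

When the $\mathsf M$-algebras are the RALIs, one speaks of *KZ-generation*. An object of $\mathcal J^{\pitchfork_{\mathrm{KZ}}}$ is then a morphism with a choice of universal fillers that is natural in $j$.

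If $\mathcal V=\mathbf{Ord}$, all these structures are unique. Hence $\mathbb J^{\pitchfork\pitchfork_{\mathsf M}}=\mathcal J^{\pitchfork_{\mathsf M}}$, and $S^{\pitchfork_{\mathrm{KZ}}}=\mathrm{KZ}(S)$ for a set $S$.

**(F2)** Let $\mathcal C$ be complete and $\mathbb J$ small. The forgetful functor $\mathbb J^{\pitchfork\pitchfork_{\mathsf M}}\to\mathcal C^{\mathbf 2}$ creates limits. If its underlying ordinary functor has a left adjoint, then $\mathbb J$ generates an AWFS [LF, §§3, 5].

We also need two theorems on ordinary categories.

**(F3)** For an accessible AWFS on a locally presentable category, there are a small double category $\mathbb J$ and a double functor $\mathbb J\to\mathsf L\text{-Coalg}$ with the following property. Taking canonical fillers identifies the double category of $\mathsf R$-algebras with that of morphisms equipped with fillers against $\mathbb J$ that are natural and compatible with vertical composition [BG, §§6–7].

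**(F4)** Let $\mathcal R$ be the arrow part of a double subcategory of $\mathbb S\mathrm q(\mathcal C)$ containing all objects and horizontal arrows. Suppose that $\mathcal R\to\mathcal C^{\mathbf 2}$ is strictly monadic, and that $(g,1)\colon g\to1_{\operatorname{cod}g}$ lies in $\mathcal R$ for each $g\in\mathcal R$. Then this double category is that of the algebras of an AWFS [BG, Thm. 6].

## 3. Lax orthogonality of cofibrantly generated AWFSs

The argument of this section uses neither colimits nor any description of the free algebras.

**Theorem 3.1.** *Let $\mathcal C$ be a $\mathcal V$-category with comma objects, and let $(\mathsf E,\mathsf M)$ be a LOFS on $\mathcal V$. Every AWFS on $\mathcal C$ that is $(\mathsf E,\mathsf M)$-generated by a double $\mathcal V$-category, small or not, is lax orthogonal.*

*Proof.* Identify $\mathsf R\text{-Alg}$ with $\mathbb J^{\pitchfork\pitchfork_{\mathsf M}}$. By (F1), it suffices to verify condition (ii) of Lemma A.2 for $\mathsf R$.

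Let $g,g'$ be algebras and $e\colon g\to g'$ any morphism of $\mathcal C^{\mathbf 2}$. Form the comma object $P$ of $1_{g'}$ and $e$, with projections $p$ and $q$. Each $W_j$ preserves it. By Lemma A.2 applied to $\mathsf M$, there is a unique algebra structure on $W_jP$ that makes $W_jp$ and $W_jq$ strict. Moreover, a morphism into $W_jP$ is strict whenever its two components are.

Given $j\to j'$ in $\mathcal J$, the components of $W_{j'}P\to W_jP$ are the strict morphisms

$$W_{j'}P\to W_{j'}g'\to W_jg'\qquad\text{and}\qquad W_{j'}P\to W_{j'}g\to W_jg.$$

Thus $P$ is an object of $\mathcal J^{\pitchfork_{\mathsf M}}$, and $p,q$ are morphisms there. By functoriality, the second structure on $W_{j\bullet i}P$ also makes both projections strict. It therefore equals the first, and $P$ is an $\mathsf R$-algebra.

Finally, let $w$ be a morphism from an $\mathsf R$-algebra to $P$ such that $pw$ and $qw$ are strict. Then every $W_jw$ has strict components, so $w$ is strict. ∎

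Every LOFS is KZ-generated by its own large double category of coalgebras [LF, §4]. This gives the following.

**Corollary 3.2.** *An AWFS on a $\mathcal V$-category with comma objects is lax orthogonal if and only if it is KZ-generated by some, possibly large, double $\mathcal V$-category.*

## 4. Existence beyond the locally presentable case

**Assumption 4.1.** In this section $\mathcal C$ is a complete and cocomplete $\mathcal V$-category, and $\mathcal C_0$ has an orthogonal factorisation system $(\mathcal E,\mathcal M)$ such that:

1. $\mathcal M$ consists of monomorphisms, and each object has only a set of $\mathcal E$-quotients up to isomorphism;
2. for each object $X$ and all sufficiently large regular $\kappa$, the functor $\mathcal C_0(X,-)$ preserves the colimit of every $\kappa$-chain of $\mathcal M$-subobjects of an object.

The second condition holds if $\mathcal C_0$ is locally $\mathcal M$-ranked in the sense of [LF, §9].

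**Theorem 4.2.** *Let $(\mathsf E,\mathsf M)$ be an accessible LOFS on $\mathcal V$. Every small double $\mathcal V$-category over $\mathcal C$ $(\mathsf E,\mathsf M)$-generates a LOFS. In particular, it KZ-generates one.*

*Proof.* By (F2), Theorem 3.1 and the adjoint functor theorem, it suffices to find a solution set for each $f\in\mathcal C^{\mathbf 2}$.

Give $\mathcal C^{\mathbf 2}$ the componentwise factorisation system. Choose a regular $\kappa$ such that $M$ preserves $\kappa$-filtered colimits, and such that condition 2 holds for the domains and codomains of all the $Uj$ and for their tensors with $\mathbf 2$. Filtered colimits in $\mathcal V$ are computed on objects and arrows, and commute with pullbacks. Hence each $W_j$ preserves colimits of $\kappa$-chains of $\mathcal M$-subobjects.

Let $g\in\mathbb J^{\pitchfork\pitchfork_{\mathsf M}}$ have structure maps $a_j\colon MW_jg\to W_jg$, and let $f\to g$ be given. Define $\mathcal M$-subobjects $m_\alpha\colon g_\alpha\to g$ for $\alpha<\kappa$ as follows. Let $g_0$ be the image of $f$. At a limit ordinal, take the image of the colimit of the earlier terms. Let $g_{\alpha+1}$ be the image of

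$$g_\alpha+\coprod_{j\in\mathcal J}(MW_jg_\alpha)\,\square\,Uj\longrightarrow g,$$

whose components are $m_\alpha$ and the transposes of $a_j\,MW_jm_\alpha$.

Let $g'$ be the colimit of the chain and $m\colon g'\to g$ the induced morphism. Although $m$ need not be monic, each $W_jm$ is, being a filtered colimit of the monomorphisms $W_jm_\alpha$.

By construction, $a_j\,MW_jm_\alpha$ factors through $W_jm_{\alpha+1}$, and so through $W_jm$. These factorisations form a cocone, since $W_jm$ is monic. As $MW_j$ preserves the colimit, we obtain

$$a_j'\colon MW_jg'\to W_jg'\qquad\text{with}\qquad (W_jm)\,a'_j=a_j\,MW_jm .$$

The algebra axioms, and the compatibility with morphisms of $\mathcal J$, follow by cancelling the monomorphisms $W_jm$. The two structures on $W_{j\bullet i}g'$ agree, because both make the monomorphism $W_{j\bullet i}m$ strict. Thus $f\to g$ factors through the morphism $m$ of $\mathbb J^{\pitchfork\pitchfork_{\mathsf M}}$.

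Each $g_\alpha$ is an $\mathcal E$-quotient of an object determined by $f$ and the preceding part of the chain. By transfinite induction, only a set of chains can occur up to isomorphism. Each resulting $g'$ carries only a set of structures, so we have a solution set. ∎

**Example 4.3.** Let $\mathcal C$ be the 2-category of categories internal to topological spaces. It is topological over $\mathbf{Cat}$, and it has tensors and cotensors with $\mathbf 2$, so it is complete and cocomplete. Let $\mathcal M$ consist of the functors that are subspace embeddings on objects and arrows. Let $\mathcal E$ consist of those whose image generates the codomain as a category.

Condition 1 holds for reasons of cardinality. If $X$ has fewer than $\kappa$ arrows, a map from $X$ to the colimit of a $\kappa$-chain of subobjects of $Y$ lands in one term of the chain. It is continuous into that term because it is continuous into $Y$. Thus Theorem 4.2 applies, although $\mathcal C$ is neither locally presentable nor order-enriched.

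**Remark 4.4.** Closing a subobject under operations along a chain is a classical method; see [FK]. Theorem 4.2 does not formally contain the order-enriched existence theorem of [LF, §10], which assumes neither completeness nor condition 1. Explicit small object arguments for ordinary double categories are given in [BBS] and [B]. The latter asks for smallness relative to all chains of a given length, rather than chains of subobjects.

## 5. Replacing squares by morphisms

The idea of this section is elementary. Let $F\colon\mathcal Y\to\mathcal X$ be a functor, and let $0$ be initial in $\mathcal Y$. Then $F0$ is initial exactly when each comma category $F/p$ has an initial object. We realise these comma categories as categories of fillers.

**Proposition 5.1.** *Let $\mathcal C$ have pushouts, coinserters and coequifiers. For each square $u\colon f\to f'$ there is a morphism $z_u$ of $\mathcal C$ such that $\mathrm{KZ}(\{f,f',z_u\})$ is the full sub-$\mathcal V$-category of $\mathrm{KZ}(\{f,f'\})$ on the morphisms that respect $u$.*

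*Proof.* Write $f\colon A\to B$, $f'\colon A'\to B'$ and $u=(a,b)$. Let $m\colon A'\to P$ and $n\colon B\to P$ be the pushout of $a$ and $f$. Let $c\colon P\to B'$ satisfy $cm=f'$ and $cn=b$.

Fix $g\colon C\to D$ that is KZ-orthogonal to $f$ and $f'$. The functor $W(m,g)$ is a pullback of $W(f,g)$. Hence $g$ is KZ-orthogonal to $m$, and a filler $p$ of a square $m\to g$ is universal if and only if $pn$ is. So $g$ respects $u$ if and only if $dc$ is universal against $m$ whenever $d$ is universal against $f'$.

Let $Z$ be the universal object equipped with

$$y\colon B'\to Z,\qquad z\colon P\to Z,\qquad\theta\colon yc\Rightarrow z,\qquad\text{such that}\quad yf'=zm,\quad\theta m=1 .$$

It is built from a pushout, a coinserter and a coequifier. A morphism $e$ out of $Z$ amounts to the triple $(ey,ez,e\theta)$. A 2-cell $e\Rightarrow e'$ amounts to a pair $\gamma_1\colon ey\Rightarrow e'y$, $\gamma_2\colon ez\Rightarrow e'z$ with

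$$\gamma_1f'=\gamma_2m,\qquad\gamma_2\circ e\theta=e'\theta\circ\gamma_1c .$$

We put $z_u=z$.

*Suppose that $g$ respects $u$.* Given a square $(p,k)\colon z\to g$, choose a universal filler $d$ of $(pm,ky)\colon f'\to g$. Then $dc$ is a universal filler of $(pm,kyc)\colon m\to g$. Hence there is a unique $\tau\colon dc\Rightarrow p$ with $\tau m=1$ and $g\tau=k\theta$. The triple $(d,p,\tau)$ defines a filler $w$ of $(p,k)$.

To see that $w$ is universal, take $e\colon Z\to C$ and 2-cells $\alpha\colon p\Rightarrow ez$ and $\beta\colon k\Rightarrow ge$ with $g\alpha=\beta z$. A 2-cell $w\Rightarrow e$ over $(\alpha,\beta)$ must have $\gamma_2=\alpha$. Its other component must be the unique $\gamma_1\colon d\Rightarrow ey$ with $\gamma_1f'=\alpha m$ and $g\gamma_1=\beta y$. It remains to check that

$$\alpha\circ\tau=e\theta\circ\gamma_1c\colon\ dc\Rightarrow ez .$$

Whiskered with $m$, both sides give $\alpha m$. Whiskered with $g$, they give $\beta z\circ k\theta$ and $ge\theta\circ\beta yc$, which agree by interchange. As $dc$ is universal, the two sides are equal. So $g$ is KZ-orthogonal to $z$.

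Since $\tau$ was forced by $d$, this also shows that a filler $w$ against $z$ is universal if and only if $wy$ is universal against $f'$. Consequently, a morphism of $\mathrm{KZ}(\{f,f'\})$ between objects that respect $u$ preserves universal fillers against $z$.

*Suppose that $g$ is KZ-orthogonal to $z$.* Let $d$ be a universal filler of $(h,k)\colon f'\to g$. Let $\mathcal Y$ be the category of fillers of this square, and $\mathcal X$ that of $(h,kc)\colon m\to g$. Let $F\colon\mathcal Y\to\mathcal X$ be composition with $c$. We must show that $Fd$ is initial.

Let $r\colon Z\to B'$ correspond to the triple $(1,c,1_c)$. For $p\in\mathcal X$, the category of fillers of $(p,kr)\colon z\to g$ is precisely $F/p$. It has an initial object, so it is non-empty and connected. Send its object $(d',\tau)$ to the composite

$$Fd\longrightarrow Fd'\xrightarrow{\ \tau\ }p,$$

where the first arrow comes from the unique morphism $d\to d'$. This function is constant on connected components, and it is onto $\mathcal X(Fd,p)$. Hence $\mathcal X(Fd,p)$ has exactly one element. ∎

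**Corollary 5.2.** *Let $\mathcal C$ be a finitely cocomplete $\mathbf{Ord}$-category. For each small double $\mathbf{Ord}$-category $\mathbb J$ over $\mathcal C$ there is a set $S$ with $\mathbb J^{\pitchfork\pitchfork_{\mathrm{KZ}}}=\mathrm{KZ}(S)$.*

*Proof.* Universal fillers are unique, so their naturality says that $g$ respects $Uu$ for each morphism $u$ of $\mathcal J$. Let $S$ consist of all the $Uj$ and all the $z_{Uu}$. ∎

**Remark 5.3.** Kan-injectivity of objects with respect to squares was studied by Adámek and Sousa [AS]. The object $Z$ is a cocomma object in the coslice under $A'$. It is related to the mapping cones that [ASV] and [DLS] use for another purpose, namely to reduce weak Kan-injectivity to Kan-injectivity.

## 6. Generators for accessible LOFSs

For a LOFS $(\mathsf L,\mathsf R)$, let $\mathcal L$ be the class of morphisms that admit an $\mathsf L$-coalgebra structure. We call $\mathrm{KZ}(\mathcal L)$ its *right class*. The first lemma is a form of the familiar description of pseudoalgebras by adjoints to units.

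**Lemma 6.1.** *Let $(\mathsf L,\mathsf R)$ be a LOFS, and suppose that $\Phi_g\colon Lg\to g$ has a universal filler $p$. Then $pK(u)s$ is a universal filler of $u$, for every coalgebra $(f,s)$ and every square $u\colon f\to g$. If $\mathcal V=\mathbf{Ord}$, then $\mathrm{KZ}(\mathcal L)=\mathsf R\text{-Alg}$.*

*Proof.* The canonical filler of $\Lambda_gu\colon f\to Rg$ is

$$d=\pi_gK(\Lambda_g)K(u)s=K(u)s,$$

and it is universal by (F1). In the case $u=\Phi_g$, this says that $1_{Kg}$ is a universal filler of $(Lg,Rg)\colon Lg\to Rg$.

Since $(Lg)p$ is another filler of that square, there is $\theta\colon1\Rightarrow(Lg)p$ with $\theta\,Lg=1$ and $Rg\,\theta=1$. The universality of $p$ gives $p\theta=1$. Thus $p\dashv Lg$ with identity counit, and whiskering with $Lg$ is bijective on 2-cells.

For $e\colon\operatorname{cod}f\to\operatorname{dom}g$, we therefore have bijections of sets of 2-cells

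$$\{pd\Rightarrow e\}\cong\{d\Rightarrow(Lg)e\}\cong\{\Lambda_gu\Rightarrow\Lambda_g(ef,ge)\}\cong\{u\Rightarrow(ef,ge)\}.$$

Their composite is induced by $W(f,g)$, because $\theta df$ and $Rg\,\theta d$ are identities. This proves the first assertion.

In particular, since $K(\Phi_f)\sigma_f=1$, we have:

$$pK(u)\ \text{ is a universal filler of }\ \Phi_gLu=u\Phi_f\colon Lf\to g,\quad\text{for every }u\colon f\to g.\tag{6.2}$$

Now let $\mathcal V=\mathbf{Ord}$. By (F1), $\mathsf R\text{-Alg}\subseteq\mathrm{KZ}(\mathcal L)$. If $g\in\mathrm{KZ}(\mathcal L)$, then $(p,1)$ is a retraction of $\Lambda_g$, and hence an algebra structure (see the appendix). If $(x,y)\colon g\to g'$ is in $\mathrm{KZ}(\mathcal L)$, then $xp$ and $p'K(x,y)$ are universal fillers of the same square. They are therefore equal. ∎

Now let $\mathcal C$ be locally presentable and the LOFS accessible. Choose $\kappa$ such that $\mathcal C^{\mathbf 2}_0$ is locally $\kappa$-presentable and $K$ preserves $\kappa$-filtered colimits. Let $\mathcal P\subseteq\mathcal C^{\mathbf 2}_0$ be a small full subcategory representing the $\kappa$-presentable objects. We regard $\mathcal P$ as a category over $\mathcal C^{\mathbf 2}$ *by means of $L$*.

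**Proposition 6.3.** *The following conditions on a morphism $g$ are equivalent.*

1. *$g\in\mathrm{KZ}(\mathcal L)$.*
2. *$g$ underlies an object of $\mathcal P^{\pitchfork_{\mathrm{KZ}}}$.*
3. *The squares $\Phi_gLu$, for $u\in\mathcal P/g$, have universal fillers $d_u$ such that $d_vK(t)=d_u$ for every $t\colon u\to v$ in $\mathcal P/g$.*

*Moreover, a square between objects of $\mathrm{KZ}(\mathcal L)$ lies in $\mathrm{KZ}(\mathcal L)$ if it preserves universal fillers against $Lf$ for all $f\in\mathcal P$.*

*Proof.* The squares $Lu\colon Lf\to Lg$, for $u\in\mathcal P/g$, form a colimit cocone. So for any $g'$, the functor $W(Lg,g')$ is the limit of the $W(Lf,g')$. Hom-sets in a limit of categories are limits of hom-sets. Hence:

$(*)$ a filler $d$ of a square $Lg\to g'$ is universal if all the $dK(u)$ are.

Condition 1 implies 2 by Lemma 6.1, since each $Lt$ is a morphism of coalgebras. Clearly 2 implies 3. Under 3, the $d_u$ induce a filler $p$ of $\Phi_g$, which is universal by $(*)$. Lemma 6.1 then gives 1.

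For the last assertion, let $(x,y)\colon g\to g'$ be such a square, and let $p,p'$ be universal fillers of $\Phi_g,\Phi_{g'}$. By (6.2) and the hypothesis, $xpK(u)$ is universal for all $u\in\mathcal P/g$. So $xp$ is universal by $(*)$, and it is isomorphic to $p'K(x,y)$ by (6.2). For a coalgebra $(f,s)$ and a square $v\colon f\to g$, it follows that $xpK(v)s$ is isomorphic to the universal filler $p'K((x,y)v)s$. ∎

We can now prove the main theorem.

**Theorem 6.4.** *Let $(\mathsf L,\mathsf R)$ be an AWFS on a locally presentable $\mathcal V$-category $\mathcal C$. The following are equivalent.*

(a) *It is lax orthogonal and accessible.*

(b) *It is KZ-generated by a small double $\mathcal V$-category.*

*If $\mathcal V=\mathbf{Ord}$, they are also equivalent to:*

(c) *It is KZ-generated by a set of morphisms.*

(This is the theorem announced in the introduction; its order-enriched part rests on Proposition 6.3.)

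*Proof.* Assume (b). Lax orthogonality is Theorem 3.1. For large $\kappa$, all the $W_j$ preserve $\kappa$-filtered colimits, and so does the free RALI monad. Hence $\mathsf R\text{-Alg}\to\mathcal C^{\mathbf 2}$ creates these colimits, and $R$ and $K$ preserve them.

Assume (a), and apply (F3) to the underlying AWFS on $\mathcal C_0$. Regard the resulting $\mathbb J$ as a double $\mathcal V$-category with only identity 2-cells. Every natural choice of fillers against $\mathbb J$ that is compatible with vertical composition consists of the canonical fillers of an $\mathsf R$-algebra. These are universal by (F1). So $\mathsf R\text{-Alg}$ and $\mathbb J^{\pitchfork\pitchfork_{\mathrm{KZ}}}$ have the same underlying double category. Both have as 2-cells all those of $\mathcal C^{\mathbf 2}$, and (b) follows.

Clearly (c) implies (b). Finally, assume (a) and $\mathcal V=\mathbf{Ord}$. Lemma 6.1, Proposition 6.3 and Corollary 5.2 give

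$$\mathsf R\text{-Alg}=\mathrm{KZ}(\mathcal L)=\mathcal P^{\pitchfork_{\mathrm{KZ}}}=\mathrm{KZ}(S),$$

where $S$ is the set of all $Lf$ and $z_{Lt}$, for objects $f$ and morphisms $t$ of $\mathcal P$. ∎

The next consequence needs no local presentability of $\mathcal C$. It shows that every LOFS constructed in [LF, §10], for example on $T_0$ spaces, is KZ-generated by a set.

**Corollary 6.5.** *Let $\mathcal C$ be a cocomplete $\mathbf{Ord}$-category and $(\mathsf E,\mathsf M)$ an accessible LOFS on $\mathbf{Ord}$. For each small double $\mathbf{Ord}$-category $\mathbb J$ over $\mathcal C$ there is a set $S$ with $\mathbb J^{\pitchfork\pitchfork_{\mathsf M}}=\mathrm{KZ}(S)$.*

*Proof.* By Theorem 6.4, $\mathsf M\text{-Alg}=\mathrm{KZ}(T)$ for a set $T$ of monotone maps. There are isomorphisms

$$W(t,W_jg)\cong W(t\,\square\,Uj,g),$$

natural in $j$ and $g$. Hence $\mathcal J^{\pitchfork_{\mathsf M}}=(T\times\mathcal J)^{\pitchfork_{\mathrm{KZ}}}$, where $(t,j)$ lies over $t\,\square\,Uj$. Apply Corollary 5.2. ∎

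In a 2-category universal fillers are unique only up to isomorphism, so we compare right classes rather than strict algebras. Example 8.1 will show that the next theorem does not extend to all locally presentable 2-categories.

**Theorem 6.6.** *The right class of every accessible LOFS on $\mathbf{Cat}$ is $\mathrm{KZ}(S)$ for a set $S$ of functors.*

*Proof.* Take $S$ as in the proof of Theorem 6.4. By Propositions 5.1 and 6.3, $\mathrm{KZ}(\mathcal L)$ is a full sub-2-category of $\mathrm{KZ}(S)$. It remains to verify condition 3 of Proposition 6.3 for $g\in\mathrm{KZ}(S)$.

For each $u\colon f_u\to g$ in the filtered category $\mathcal P/g$, choose a universal filler $d_u$ of $\Phi_gLu$. Since $g$ respects $Lt$, each $t\colon u\to v$ gives a unique isomorphism of fillers $\varphi_t\colon d_u\Rightarrow d_vK(t)$. By uniqueness,

$$\varphi_{t't}=\varphi_{t'}K(t)\circ\varphi_t .$$

We make these isomorphisms into identities.

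Each object $x$ of $Kg=\operatorname{colim}Kf_u$ has representatives $(u,y)$, with $y\in Kf_u$ and $K(u)y=x$. Choose one, $(u_x,y_x)$, taking $y_x$ in the image of $Lf_{u_x}$ whenever $x$ has a representative of that kind. For any representative $(u,y)$ of $x$, choose $t\colon u\to w$ and $t'\colon u_x\to w$ with $K(t)y=K(t')y_x$, and put

$$\psi_u(y)=\varphi_{t'}(y_x)^{-1}\circ\varphi_t(y)\colon\ d_u(y)\longrightarrow d_{u_x}(y_x).$$

This is unchanged if $t$ and $t'$ are composed with a common morphism. By filteredness it is therefore independent of their choice. It follows that

$$\psi_u(y)=\psi_v(K(t)y)\circ\varphi_t(y)\qquad\text{for all }t\colon u\to v.$$

The functor $g$ sends $\psi_u(y)$ to an identity. If $y$ is in the image of $Lf_u$, then $y_x$ is in the image of $Lf_{u_x}$, and $\psi_u(y)$ is itself an identity. Transporting $d_u$ along $\psi_u$ thus yields an isomorphic filler $d'_u$, which is again universal. By the last displayed equation, the induced isomorphism $d'_u\cong d'_vK(t)$ has identity components. Hence $d'_u=d'_vK(t)$. ∎

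**Remark 6.7.** Using the left parts of presentable arrows as generators is an idea from the theory of accessible weak factorisation systems; see [R] and [BG]. There the squares between generators have to be kept. It is Proposition 5.1 that lets us remove them.

## 7. Closure properties and Kan-injectivity classes

Let $\mathcal K$ be a locally presentable $\mathbf{Ord}$-category, and let $\mathcal A$ be a subcategory, not necessarily full. We call $\mathcal A$ *closed under limits* if every limit cone in $\mathcal K_0$ of a small diagram in $\mathcal A$ lies in $\mathcal A$ and is a limit there. It is *accessibly embedded* if it is closed in the same sense under $\kappa$-filtered colimits, for some regular $\kappa$.

Following [ASV, §4], $\mathcal A$ is *inserter-ideal* if, for $u\in\mathcal A$ and any parallel $v$ in $\mathcal K$, it contains each inserter of $(u,v)$. By this we mean a morphism $i$ universal with $ui\le vi$.

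A *coprojection* is a morphism $r$ with a section $s$ such that $1\le sr$. The subcategory $\mathcal A$ is *closed under coprojections* if both of the following hold:

- it contains the codomain of each coprojection whose domain it contains;
- whenever $xr_1=r_2x'$, with $r_1,r_2$ coprojections and $x'\in\mathcal A$, we have $x\in\mathcal A$.

Taking $x'=r_1=1$ shows that $\mathcal A$ then contains every coprojection with domain in $\mathcal A$.

**Proposition 7.1.** *An inserter-ideal, accessibly embedded subcategory $\mathcal A\subseteq\mathcal K$ that is closed under limits is reflective.*

*Proof.* We find a solution set for $X\in\mathcal K$. Choose $\kappa$ such that $\mathcal K_0$ is locally $\kappa$-presentable, $X$ is $\kappa$-presentable, and $\mathcal A$ is closed under $\kappa$-filtered colimits. Let $\mathcal G$ be a set of representatives of the $\kappa$-presentable objects.

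Call $x\colon X\to A$, with $A\in\mathcal A$, *minimal* if it factors through no proper subobject of $A$ whose inclusion lies in $\mathcal A$. Since $\mathcal K_0$ is well-powered, we may intersect such subobjects. So every morphism from $X$ to an object of $\mathcal A$ is a minimal one followed by a morphism of $\mathcal A$.

Fix a minimal $x$. Applying minimality to inserters gives:

$(\dagger)$ if $u\colon A\to B$ is in $\mathcal A$, $v\colon A\to B$ is arbitrary, and $ux\le vx$, then $u\le v$.

For $G\in\mathcal G$, define the *type* of $a\colon G\to A$ to be the set of morphisms $t\colon X+G\to Y$, with $Y\in\mathcal G$, through which $[x,a]$ factors. The number of possible types is bounded independently of $A$. We claim that $a$ is determined by its type.

The claim bounds the cardinality of each $\mathcal K_0(G,A)$. As $\mathcal G$ is dense, only a set of objects $A$ can then occur up to isomorphism, and the proposition follows.

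To prove the claim, write $A=\operatorname{colim}_{i\in I}A_i$, with $I$ a $\kappa$-directed poset and $A_i\in\mathcal G$. Denote the connecting morphisms by $c_{ij}$ and the cocone by $c_i$. Form the reduced power

$$B=\operatorname*{colim}_{i\in I}\ \prod_{j\ge i}A,$$

whose connecting morphisms are the projections. By the closure hypotheses, $B$ and the diagonal $\delta\colon A\to B$ lie in $\mathcal A$.

Suppose that $a,a'\colon G\to A$ have the same type. Write $[x,a']=c_{i_0}t$ for some $t\colon X+G\to A_{i_0}$. For each $j\ge i_0$, the morphism $c_{i_0j}t$ belongs to the type of $a'$, and hence to that of $a$. So there is $f_j\colon A_j\to A$ with $f_jc_{i_0j}t=[x,a]$.

For $i\ge i_0$, the composites

$$A_i\xrightarrow{\ (f_jc_{ij})_{j\ge i}\ }\prod_{j\ge i}A\longrightarrow B$$

form a cocone. The induced $v\colon A\to B$ satisfies $v[x,a']=\delta[x,a]$. In particular $vx=\delta x$, so $\delta\le v$ by $(\dagger)$. Therefore

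$$\delta a'\le va'=\delta a .$$

By symmetry, $\delta a=\delta a'$. Since $G$ is $\kappa$-presentable, $a$ and $a'$ are already equalised by one of the diagonals $A\to\prod_{j\ge i}A$. These are monic, so $a=a'$. ∎

**Theorem 7.2.** *For a subcategory $\mathcal A$ of a locally presentable $\mathbf{Ord}$-category $\mathcal K$, the following are equivalent.*

(a) *$\mathcal A=\mathrm{LInj}(H)$ for a set $H$ of morphisms.*

(b) *$\mathcal A$ is inserter-ideal, accessibly embedded, and closed under limits and coprojections.*

(c) *$\mathcal A$ is the category of algebras of an accessible lax idempotent $\mathbf{Ord}$-monad.*

*Proof.* That (a) implies (b) is in [ASV, §§4, 9].

Assume (b). Proposition 7.1 gives reflections $\eta_X\colon X\to TX$, and the monad $T$ is accessible because $\mathcal A$ is accessibly embedded. From here the argument is essentially that of [CS] and [ASV, §4].

For $B\in\mathcal A$ and $x\colon X\to B$, let $x^\sharp\colon TX\to B$ be the extension in $\mathcal A$. If $x\le v\eta_X$, then $\eta_X$ factors through the inserter of $(x^\sharp,v)$. This inserter lies in $\mathcal A$, so it has a section and is invertible. Thus $x^\sharp\le v$. It follows that $T$ is locally monotone and that $T\eta\le\eta T$.

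If $(B,p)$ is any $T$-algebra, then $1_{TB}=\eta_B^\sharp\le\eta_Bp$, so $p$ is a coprojection. Hence $B$ and $p$ lie in $\mathcal A$, and $p=1_B^\sharp$. An algebra morphism $x$ satisfies $xp=p'\,Tx$, so it also lies in $\mathcal A$. This proves (c).

Assume (c). Choose $\kappa$ such that $\mathcal K_0$ is locally $\kappa$-presentable and $T$ preserves $\kappa$-filtered colimits, and let $\mathcal G$ be as before. Let $H$ consist of the $\eta_X$ for $X\in\mathcal G$, and of the $z_{(t,Tt)}$ for the squares $(t,Tt)\colon\eta_X\to\eta_Y$ with $X,Y\in\mathcal G$.

For an algebra $(B,p)$, the left extension of $x\colon X\to B$ along $\eta_X$ is $p\,Tx$, by (A.1). So Proposition 5.1 gives $\mathcal A\subseteq\mathrm{LInj}(H)$.

Conversely, let $B\in\mathrm{LInj}(H)$. By Proposition 5.1, the left extensions $TX\to B$ of the morphisms $X\to B$, with $X\in\mathcal G$, form a cocone. They induce $p\colon TB\to B$ with $p\eta_B=1$, which is therefore an algebra structure. A morphism $x$ of $\mathrm{LInj}(H)$ preserves these extensions, so $xp=p'\,Tx$. Thus $\mathcal A=\mathrm{LInj}(H)$. ∎

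We can now recognise the right classes of generated LOFSs without mentioning factorisations or fillers.

**Corollary 7.3.** *Let $\mathcal C$ be a locally presentable $\mathbf{Ord}$-category. A subcategory $\mathcal R\subseteq\mathcal C^{\mathbf 2}$ is the right class of a LOFS KZ-generated by a set if and only if:*

1. *it is inserter-ideal, accessibly embedded, and closed under limits and coprojections;*
2. *it contains the squares $(k,k)\colon1_C\to1_D$ for all $k\colon C\to D$, and its objects and morphisms are closed under vertical composition;*
3. *it contains $(g,1)\colon g\to1_{\operatorname{cod}g}$ for each of its objects $g$.*

*Proof.* The algebras of any AWFS satisfy 2 and 3. The necessity of 1 follows from Theorems 6.4 and 7.2.

Conversely, 1 makes $\mathcal R$ the category of algebras of an accessible lax idempotent $\mathbf{Ord}$-monad $T$. By (F4), $\mathcal R=\mathsf R\text{-Alg}$ for an AWFS on $\mathcal C_0$ with $\mathsf R\cong T$. Then $R$ is locally monotone, and hence so are $K$ and $L$. By (F1) we have an accessible LOFS, and Theorem 6.4 applies. ∎

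**Remark 7.4.** For a discretely ordered $\mathcal K$, Theorem 7.2 reduces to the classical description of small-orthogonality classes [AR1]. For non-full subcategories, closure under limits and filtered colimits does not imply reflectivity [AR2]. Earlier positive results assume that the subcategory is iso-full and everything is finitary [MP], or that it is closed under $\lambda$-elementary embeddings [AR2, Thm. 4.1]. Proposition 7.1 assumes neither. Types and reduced powers are borrowed from model theory. Property $(\dagger)$ is what allows us to use an arbitrary morphism $v$ in place of an isomorphism.

## 8. Two counterexamples

The first example shows that condition (c) of Theorem 6.4 cannot be included when $\mathcal V=\mathbf{Cat}$, even if one asks only for the correct right class.

**Example 8.1.** Let $\mathcal C$ be the locally presentable 2-category of graphs $X_1\rightrightarrows X_0$ in $\mathbf{Cat}$. It carries a LOFS whose algebras are the RALIs [LF, §§2, 4]. This LOFS is built from lax colimits, so it is accessible. Every $g$ in its right class has a section, since $gp=Rg$ and $Rg$ has one.

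Let $S$ be any set of morphisms such that all RALIs belong to $\mathrm{KZ}(S)$. We exhibit an object of $\mathrm{KZ}(S)$ with no section.

Choose an infinite $\lambda$ that bounds the number of objects of $B_0$, for all $A\to B$ in $S$. Let $D$ be the complete loopless graph on $\lambda^+$ vertices, with $D_0$ and $D_1$ discrete. Put

$$C_0=D_0\times\nabla\lambda,\qquad C_1=D_1\times\nabla\{(i,j)\in\lambda^2:i\ne j\},$$

where $\nabla$ forms indiscrete categories. The source and target of $((v,w),(i,j))$ are $(v,i)$ and $(w,j)$. Let $g\colon C\to D$ be the projection. A section of $g$ would give an injection $\lambda^+\to\lambda$, so there is none.

Both components of $g$ are fully faithful. Hence each $W(f,g)$ is fully faithful, and every filler against $g$ is universal.

A square from $f\in S$ to $g$ factors through the restriction $g'$ of $g$ to a complete subgraph with at most $\lambda$ vertices. An injection of these vertices into $\lambda$ gives a section of $g'$. Being also fully faithful, $g'$ is a RALI. So the square has a filler, and $g\in\mathrm{KZ}(S)$.

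The second example answers the question of [ASV, §9] in the form in which it was posed.

**Example 8.2.** Let $\mathcal K$ be the locally presentable $\mathbf{Ord}$-category of posets with a base point $*$. Let $\mathcal A$ have as objects those that have a least element $\bot$ and satisfy

$$*=\bot\quad\Longrightarrow\quad\text{the poset is a singleton}.$$

Its morphisms are those that preserve $\bot$.

The displayed condition is inherited by products, by filtered colimits, and by pointed subposets containing $\bot$. If $u$ preserves $\bot$, then the inserter $\{x:ux\le vx\}$ contains $\bot$. Thus $\mathcal A$ is inserter-ideal, and closed under weighted limits and filtered colimits.

However, the map

$$\{\bot<*<1\}\longrightarrow\{*<1\}$$

that identifies $\bot$ with $*$ is a coprojection. Its domain is in $\mathcal A$ and its codomain is not. Every Kan-injectivity class is closed under coprojections ([CS]; see [ASV, §4]). So $\mathcal A$ is not $\mathrm{LInj}(H)$ for any class $H$.

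## Appendix A. Lax idempotent 2-monads and comma objects

We use a standard characterisation [KL, MW]. A 2-monad $(T,\eta,\mu)$ is lax idempotent if and only if the following holds.

**(A.1)** For every algebra $B$, every strict morphism $d\colon TX\to B$ from a free algebra, and every morphism $e\colon TX\to B$, restriction along $\eta_X$ is a bijection from 2-cells $d\Rightarrow e$ to 2-cells $d\eta_X\Rightarrow e\eta_X$.

In that case every 2-cell between strict morphisms is an algebra 2-cell. On an $\mathbf{Ord}$-category, every retraction of $\eta_B$ is moreover an algebra structure, and algebra structures are unique [LF, §10 and Appendix].

The following lemma combines the lifting of limits along lax morphisms [La] with the idea behind inserter-ideals [ASV]. We prove it in the form we need.

**Lemma A.2.** *For a 2-monad $T$ on a 2-category with comma objects, the following are equivalent.*

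(i) *$T$ is lax idempotent.*

(ii) *Let $(A,a)$ and $(B,b)$ be algebras and $e\colon A\to B$ any morphism. Let $P$ be the comma object of $1_B$ and $e$, with projections $p\colon P\to B$ and $q\colon P\to A$. Then $P$ has an algebra structure for which $p$ and $q$ are strict, and for which a morphism $w$ from an algebra to $P$ is strict whenever $pw$ and $qw$ are.*

*In that case, this is the only algebra structure on $P$ that makes $p$ and $q$ strict.*

*Proof.* Write $\lambda\colon p\Rightarrow eq$ for the universal 2-cell.

Assume (i). By (A.1), a morphism $v\colon TX\to P$ with $pv$ strict is determined by $qv$ and $v\eta_X$. Define $c\colon TP\to P$ by $pc=b\,Tp$ and $qc=a\,Tq$, with $\lambda c$ the unique 2-cell that restricts to $\lambda$ along $\eta_P$. Then $c\eta_P=1$.

The morphisms $c\,Tc$ and $c\mu_P$ have strict $p$-components, equal $q$-components, and the same restriction $c$ along $\eta_{TP}$. So they are equal, and $c$ is an algebra structure.

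If $(X,\xi)$ is an algebra and $w\colon X\to P$ has strict components, the same argument gives $w\xi=c\,Tw$. Applied to the identity of $P$, this also proves uniqueness.

Assume (ii), and let $d,e\colon TX\to B$ be as in (A.1). Form $P$ for this $e$. The 2-cells $d\Rightarrow e$ correspond to morphisms $w\colon TX\to P$ with $pw=d$ and $qw=1$, and all such $w$ are strict. By freeness, these correspond to morphisms $X\to P$ with components $d\eta_X$ and $\eta_X$. The latter are the 2-cells $d\eta_X\Rightarrow e\eta_X$. This is (A.1). ∎

## References

[AR1] J. Adámek and J. Rosický, *Locally presentable and accessible categories*, Cambridge University Press, 1994.

[AR2] J. Adámek and J. Rosický, On reflective subcategories of locally presentable categories, *Theory Appl. Categ.* 30 (2015), 1306–1318.

[AS] J. Adámek and L. Sousa, KZ-monadic categories and their logic, *Theory Appl. Categ.* 32 (2017), 338–379.

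[ASV] J. Adámek, L. Sousa and J. Velebil, Kan injectivity in order-enriched categories, *Math. Structures Comput. Sci.* 25 (2015), 6–45; arXiv:1311.1721.

[B] B. van den Berg, Initial algebras from constructive ordinals, arXiv:2607.25460.

[BBS] B. van den Berg, J. Bourke and P. Seip, A constructive approach to the double-categorical small object argument, arXiv:2512.11692.

[BG] J. Bourke and R. Garner, Algebraic weak factorisation systems I: accessible AWFS, *J. Pure Appl. Algebra* 220 (2016), 108–147.

[CS] M. Carvalho and L. Sousa, Order-preserving reflectors and injectivity, *Topology Appl.* 158 (2011), 2408–2422.

[CL] M. M. Clementino and I. López Franco, Lax orthogonal factorisation systems, *Adv. Math.* 302 (2016), 458–528.

[DLS] I. Di Liberti, G. Lobbia and L. Sousa, KZ-pseudomonads and Kan injectivity, *Theory Appl. Categ.* 40 (2024), no. 16.

[E] M. H. Escardó, Properly injective spaces and function spaces, *Topology Appl.* 89 (1998), 75–120.

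[FK] P. J. Freyd and G. M. Kelly, Categories of continuous functors I, *J. Pure Appl. Algebra* 2 (1972), 169–191.

[G] R. Garner, Understanding the small object argument, *Appl. Categ. Structures* 17 (2009), 247–285.

[GT] M. Grandis and W. Tholen, Natural weak factorization systems, *Arch. Math. (Brno)* 42 (2006), 397–408.

[KL] G. M. Kelly and S. Lack, On property-like structures, *Theory Appl. Categ.* 3 (1997), 213–250.

[La] S. Lack, Limits for lax morphisms, *Appl. Categ. Structures* 13 (2005), 189–203.

[LF] I. López Franco, Cofibrantly generated lax orthogonal factorisation systems, arXiv:1510.07131.

[MP] M. Makkai and A. M. Pitts, Some results on locally finitely presentable categories, *Trans. Amer. Math. Soc.* 299 (1987), 473–496.

[MW] F. Marmolejo and R. J. Wood, Kan extensions and lax idempotent pseudomonads, *Theory Appl. Categ.* 26 (2012), 1–29.

[R] J. Rosický, Accessible model categories, arXiv:1503.05010.

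*Note on numbering.* The main theorem, cited in the introduction as Theorem 6.3, is Theorem 6.4.
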